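\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\Rdd}{{\mathbb{R}^{2d}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\title{Accumulated spectrograms without traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abreu, Gr\"ochenig and Romero proved that the spectrograms of the first
$\lceil|\Omega|\rceil$ eigenfunctions of a time-frequency localization operator add
up approximately to the characteristic function of its domain $\Omega$. We give a
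simpler proof. Earlier arguments compute the traces of the operator and of its
square, and then estimate the sum of the leading eigenvalues. We instead compare the
accumulated spectrogram pointwise with a smoothed version of $1_\Omega$. A single
eigenvalue enters, and it cancels. This yields the asymptotic, non-asymptotic and
weak-$L^2$ theorems at full strength, as well as the sharp perimeter bound of Abreu,
Pereira and Romero.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{The localization operator}
Throughout, $g\in L^2(\Rd)$ is a window with $\norm{g}_2=1$, and
$\Omega\subset\Rdd$ is compact. We assume that $|\Omega|>0$, as there is nothing to
approximate otherwise. For $z=(x,\xi)\in\Rdd$ put $g_z(t):=e^{2\pi i\xi t}g(t-x)$.
The short-time Fourier transform of $f\in L^2(\Rd)$ is $V_gf(z):=\ip{f}{g_z}$, and
$|V_gf|^2$ is its spectrogram. Daubechies' \emph{localization operator} \cite{da88}
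is $H_\Omega f:=V_g^*(1_\Omega\cdot V_gf)$. Its quadratic form
\begin{equation}\label{eq_form}
\ip{H_\Omega f}{f}=\int_\Omega|V_gf(z)|^2\,dz
\end{equation}
is the part of the energy of $f$ that lies in $\Omega$. The operator is positive and
compact (see Section~\ref{sec_tools}). We list its largest eigenvalues as
$\lambda_1\geq\lambda_2\geq\cdots$, with multiplicity, and fix any corresponding
orthonormal eigenfunctions $h_1,h_2,\ldots$.

\subsection{Accumulated spectrograms}
The following notion was introduced in \cite{AGR}.

\begin{definition}
Let $A_\Omega:=\lceil|\Omega|\rceil$. The \emph{accumulated spectrogram} of $\Omega$
is
\[
\rho_\Omega(z):=\sum_{k=1}^{A_\Omega}|V_gh_k(z)|^2,\qquad z\in\Rdd .
\]
\end{definition}

The main theorem of \cite{AGR} says that $\rho_\Omega$ is close to $1_\Omega$. It
comes in three forms, and we prove all of them. The first requires no regularity of
the window or of the domain.

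\begin{theo}[{\cite[Theorem 1.3]{AGR}}]\label{th_limit}
Let $g\in L^2(\Rd)$ with $\norm g_2=1$, and let $\Omega\subset\Rdd$ be compact. Then
\[
\rho_{R\Omega}(R\,\cdot)\longrightarrow1_\Omega\quad\text{in }L^1(\Rdd),
\text{ as }R\longrightarrow+\infty .
\]
\end{theo}

The quantitative forms involve the function $\Theta:=|V_gg|^2$, its first moment,
and the perimeter of $\Omega$:
\begin{align}
\norm g_{M^*}^2&:=\int_\Rdd|w|\,\Theta(w)\,dw,\notag\\
|\partial\Omega|&:=\sup\Big\{\int_\Omega\dive\phi:\
\phi\in C^1_c(\Rdd,\Rdd),\ |\phi|\leq1\Big\}.\label{eq_perim}
\end{align}

\begin{theo}\label{th_nonasym}
Assume that $\norm g_2=1$, and that $\norm g_{M^*}$ and $|\partial\Omega|$ are
finite. Then
\begin{align}
\norm{\rho_\Omega-1_\Omega}_1&\leq1+2\norm g_{M^*}^2|\partial\Omega|,
\label{eq_sharp}\\
\frac1{|\Omega|}\norm{\rho_\Omega-1_\Omega*\Theta}_1
&\leq\frac1{|\Omega|}+\sqrt6\,\norm g_{M^*}\sqrt{\frac{|\partial\Omega|}{|\Omega|}}.
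\label{eq_nonasym}
\end{align}
\end{theo}

Estimate \eqref{eq_nonasym} is \cite[Theorem 1.4]{AGR}, with $\sqrt6$ in place of
$4$. Estimate \eqref{eq_sharp} is the later improvement by Abreu, Pereira and Romero
\cite[Theorem 1.5]{APR}, who also showed that its order is sharp for large balls.
The third form controls the set on which the error is large.

\begin{theo}[{\cite[Theorem 1.5]{AGR}}]\label{th_weak}
In the setting of Theorem~\ref{th_nonasym}, suppose also that
$\norm g_{M^*}^2|\partial\Omega|\geq1$. Then
\[
\big|\{z\in\Rdd:|\rho_\Omega(z)-1_\Omega(z)|>\delta\}\big|
\leq\frac3{\delta^2}\norm g_{M^*}^2|\partial\Omega|,\qquad\delta>0 .
\]
\end{theo}

\subsection{Earlier proofs}
The proof in \cite{AGR} passes to a Toeplitz operator on a reproducing kernel space,
counts its large eigenvalues in the manner of \cite{feno01,rato94}, and optimizes
over a spectral threshold. The weak-$L^2$ bound needs a separate analysis of the
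intermediate eigenvalues.

The simplest earlier proof that we know is the one in \cite[Section 4]{APR}. It has
four ingredients:
\begin{enumerate}
\item[(i)] $H_\Omega$ is trace-class, and there are integral formulas for
$\trace(H_\Omega)$ and $\trace(H_\Omega^2)$, both quoted from \cite{AGR};
\item[(ii)] a computation with the full sequence of eigenvalues bounds
$|\Omega|-\sum_{k\leq A_\Omega}\lambda_k$ by $\trace(H_\Omega-H_\Omega^2)$;
\item[(iii)] the errors inside and outside $\Omega$ are expressed through
$\sum_{k\leq A_\Omega}\lambda_k$;
\item[(iv)] $\norm{1_\Omega*\Theta-1_\Omega}_1$ is bounded by the perimeter.
\end{enumerate}
The extensions to Cohen's class \cite{LS}, to determinantal point processes
\cite{KLS} and to Gabor frames \cite{Hal} also rest on the two trace formulas.

\subsection{Technical overview}
We keep the elementary step (iv), and replace (i)--(iii) by two pointwise
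inequalities. With $\lambda:=\lambda_{A_\Omega}$, they read
\[
\lambda\,\rho_\Omega\leq1_\Omega*\Theta,\qquad
(1-\lambda)(1-\rho_\Omega)\leq1-1_\Omega*\Theta .
\]
Both are immediate from the ordering of the eigenvalues. The first controls the mass
of $\rho_\Omega$ that spills out of $\Omega$, and the second the mass that is missing
inside. These two masses differ by less than $1$, so adding the two estimates
eliminates $\lambda$. No trace is computed, no eigenvalues are summed or counted,
and nothing is needed about $\lambda$ beyond $0\leq\lambda\leq1$.

Several ideas are borrowed. Testing an operator on the vectors $g_z$ produces
Berezin's covariant symbol \cite{Ber}, and the two symbols in
Lemma~\ref{lemma_symbols} already occur in \cite{AGR}. Cutting the spectrum at
$\lambda_{A_\Omega}$ with weights $\lambda$ and $1-\lambda$, and separating the inner
from the outer error, come from \cite{APR}, where they are applied to sums of
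eigenvalues. The two pointwise bounds are instances of Markov's inequality for the
spectral measure of $g_z$. Chebyshev's inequality for such measures is used in
\cite[Section 2.5]{ACM} to prove Szeg\H{o} limits for continuous symbols. Our
contribution is the observation that the pointwise bounds and the total mass of
$\rho_\Omega$ suffice for all the theorems above.

\subsection{Organization}
Section~\ref{sec_tools} proves the standard facts that we use, so that we rely only
on basic real analysis and the spectral theorem for compact operators.
Section~\ref{sec_comp} contains the new argument, and Section~\ref{sec_proofs}
deduces the theorems. Section~\ref{sec_rem} records some by-products.

\section{Phase-space tools}\label{sec_tools}

\subsection{Two covariant symbols}
The function $V_gf(x,\cdot)$ is the Fourier transform of
$f\,\overline{g(\cdot-x)}$. The theorems of Plancherel and Fubini therefore give
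\begin{equation}\label{eq_iso}
\int_\Rdd|V_gf(z)|^2\,dz=\norm f_2^2 .
\end{equation}
In particular $\int\Theta=1$ and, by \eqref{eq_form}, $0\leq H_\Omega\leq I$. If
$f_n\to0$ weakly, then $V_gf_n\to0$ pointwise and boundedly, hence in $L^2(\Omega)$.
So $f\mapsto1_\Omega\cdot V_gf$ is compact, and so is $H_\Omega$.

Let $P$ be the orthogonal projection onto the span of $h_1,\ldots,h_{A_\Omega}$, and
write $u_\Omega:=1_\Omega*\Theta$.

\begin{lemma}\label{lemma_symbols}
For every $z\in\Rdd$,
\[
\rho_\Omega(z)=\ip{Pg_z}{g_z},\qquad u_\Omega(z)=\ip{H_\Omega g_z}{g_z}.
\]
Both functions take values in $[0,1]$. Their integrals are $A_\Omega$ and
$|\Omega|$, respectively.
\end{lemma}

\begin{proof}
The first identity restates the definition of $\rho_\Omega$. The second is
\eqref{eq_form} with $f=g_z$, because $|\ip{g_z}{g_w}|^2=\Theta(z-w)$. The bounds
follow from $\norm{g_z}_2=1$, and the integrals from \eqref{eq_iso}.
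\end{proof}

\subsection{The smoothing error}
The next lemma is standard; compare \cite[Lemma 3.2]{AGR}. We derive it directly
from the definition of the perimeter. The symbol $\triangle$ stands for the
symmetric difference.

\begin{lemma}\label{lemma_smooth}
We have
\begin{equation}\label{eq_translates}
\norm{u_\Omega-1_\Omega}_1\leq\int_\Rdd|(\Omega+w)\triangle\Omega|\,\Theta(w)\,dw .
\end{equation}
If $\norm g_{M^*}$ and $|\partial\Omega|$ are finite, the right-hand side is at most
$\norm g_{M^*}^2|\partial\Omega|$.
\end{lemma}

\begin{proof}
Since $\int\Theta=1$, we have
$u_\Omega-1_\Omega=\int(1_{\Omega+w}-1_\Omega)\,\Theta(w)\,dw$, which gives
\eqref{eq_translates}. For $\varphi\in C^1_c(\Rdd,[-1,1])$, the fundamental theorem
of calculus and \eqref{eq_perim} show that
\[
\int_\Rdd(1_{\Omega+w}-1_\Omega)\,\varphi
=\int_0^1\!\!\int_\Omega\dive_z\big(\varphi(z+tw)\,w\big)\,dz\,dt
\leq|w|\,|\partial\Omega| .
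\]
Taking the supremum over $\varphi$ gives
$|(\Omega+w)\triangle\Omega|\leq|w|\,|\partial\Omega|$.
\end{proof}

\section{The comparison estimate}\label{sec_comp}

\begin{prop}\label{prop_comp}
For every normalized window $g$ and every compact set $\Omega$,
\[
\norm{\rho_\Omega-1_\Omega}_1\leq1+2\norm{u_\Omega-1_\Omega}_1 .
\]
\end{prop}

\begin{proof}
Let $\lambda:=\lambda_{A_\Omega}\in[0,1]$. The range of $P$ and its orthogonal
complement are invariant under $H_\Omega$. On the first,
$\lambda I\leq H_\Omega\leq I$, and on the second, $0\leq H_\Omega\leq\lambda I$.
Hence
\[
\lambda P\leq H_\Omega,\qquad(1-\lambda)(I-P)\leq I-H_\Omega .
\]
Testing on the unit vectors $g_z$ gives, by Lemma~\ref{lemma_symbols},
\begin{equation}\label{eq_pointwise}
\lambda\,\rho_\Omega\leq u_\Omega,\qquad(1-\lambda)(1-\rho_\Omega)\leq1-u_\Omega .
\end{equation}
Consider the missing mass $m:=\int_\Omega(1-\rho_\Omega)$ and the spilled mass
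$s:=\int_{\Omega^c}\rho_\Omega$. Then $s-m=A_\Omega-|\Omega|\in[0,1)$. Integrating
the first inequality in \eqref{eq_pointwise} over $\Omega^c$ and the second over
$\Omega$, we get
\[
m\leq\lambda s+(1-\lambda)m
\leq\int_{\Omega^c}u_\Omega+\int_\Omega(1-u_\Omega)=\norm{u_\Omega-1_\Omega}_1 .
\]
Finally, $\norm{\rho_\Omega-1_\Omega}_1=s+m\leq1+2m$.
\end{proof}

\section{Proof of the main results}\label{sec_proofs}

We begin with the non-asymptotic bounds, and abbreviate
$D:=\norm g_{M^*}^2|\partial\Omega|$.

\begin{proof}[Proof of Theorem~\ref{th_nonasym}]
Lemma~\ref{lemma_smooth} gives $\norm{u_\Omega-1_\Omega}_1\leq D$, so
\eqref{eq_sharp} follows from Proposition~\ref{prop_comp}. By the triangle
inequality, $\norm{\rho_\Omega-u_\Omega}_1$ is then at most $1+3D$. It is also at
most $\norm{\rho_\Omega}_1+\norm{u_\Omega}_1\leq1+2|\Omega|$. Therefore
\[
\norm{\rho_\Omega-u_\Omega}_1\leq1+\min\{3D,2|\Omega|\}\leq1+\sqrt{6D|\Omega|},
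\]
which is \eqref{eq_nonasym}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_limit}]
Apply Proposition~\ref{prop_comp} and \eqref{eq_translates} to $R\Omega$, and
rescale:
\begin{align*}
\norm{\rho_{R\Omega}(R\,\cdot)-1_\Omega}_1
&=R^{-2d}\norm{\rho_{R\Omega}-1_{R\Omega}}_1\\
&\leq R^{-2d}+2\int_\Rdd|(\Omega+w/R)\triangle\Omega|\,\Theta(w)\,dw .
\end{align*}
The integrand is at most $2|\Omega|\,\Theta(w)$. It tends to $0$ for each $w$,
because translation is continuous in $L^1$. Dominated convergence finishes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_weak}]
Since $|\rho_\Omega-1_\Omega|\leq1$, the set in question is empty for $\delta\geq1$.
For $\delta<1$, Markov's inequality, \eqref{eq_sharp} and $D\geq1$ bound its measure
by $(1+2D)/\delta\leq3D/\delta^2$.
\end{proof}

\section{Further consequences of the comparison}\label{sec_rem}

None of the following remarks is needed for the proofs above.

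\begin{rem}[Pointwise bounds]
The inequalities \eqref{eq_pointwise} also locate the error. For every $z\in\Rdd$
they give
\[
\lambda\,\rho_\Omega(z)\leq\int_{|w|\geq\dist(z,\Omega)}\Theta,\qquad
(1-\lambda)\big(1-\rho_\Omega(z)\big)\leq\int_{|w|\geq\dist(z,\Omega^c)}\Theta .
\]
Thus, on at least one side of the boundary, the error is at most twice the tail of
$\Theta$.
\end{rem}

\begin{rem}[Counting eigenvalues]
The eigenvalue count from which \cite{AGR} starts follows from the same comparison.
For $t\in(0,1)$, let $N$ be the number of eigenvalues larger than $t$, and let $\rho$
be the sum of the first $N$ spectrograms. Then \eqref{eq_pointwise} holds with $\rho$
and $t$ in place of $\rho_\Omega$ and $\lambda$. Since
$N-|\Omega|=\int_{\Omega^c}\rho-\int_\Omega(1-\rho)$, we obtain
\[
-\frac1{1-t}\int_\Omega(1-u_\Omega)\leq N-|\Omega|\leq\frac1t\int_{\Omega^c}u_\Omega .
\]
The two integrals are equal, because $\int u_\Omega=|\Omega|$. This gives
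\cite[Lemma 3.3]{AGR}.

Similarly, if $H_\Omega$ has finite rank $r$, then it is dominated by the projection
onto its range, and testing on $g_z$ and integrating gives $|\Omega|\leq r$. Hence
$\lambda_1,\ldots,\lambda_{A_\Omega}$ are always non-zero, as is implicit in the
definition in \cite{AGR}.
\end{rem}

\begin{rem}[Constants]
The inequality of Proposition~\ref{prop_comp} is implicit in \cite{APR}, and
\eqref{eq_sharp} has the constants obtained there. The trace method can remove the
factor $2$, by means of the identity
$\trace(H_\Omega-H_\Omega^2)=\frac12\norm{u_\Omega-1_\Omega}_1$. The statements in
\cite{AGR} and \cite{APR} do not require this refinement.
\end{rem}

\end{document}
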